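\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title[A short proof for the fully nonlinear thin obstacle problem]{A short proof of the optimal regularity for the fully nonlinear thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colombo, Fern\'andez-Real, and Ros-Oton on the thin obstacle problem for a convex, 1-homogeneous operator $F$: solutions are $C^{1,\alpha_F}$ on each side of the obstacle, and they have an expansion at every regular free boundary point.

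To obtain the expansion, we compare the solution at scale $r$ with an exact two-dimensional solution, and we examine the latter at the smaller scale $r^{1+\gamma}$.

Besides classical elliptic theory, we only quote the known $C^{1,\eps}$ and semiconvexity estimates.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains a new proof of the main theorem of \cite{CFR}, which determines the optimal regularity in the Signorini problem for fully nonlinear operators.

No monotonicity formula is available for this problem, and a classification of blow-ups only gives the optimal exponent up to an arbitrarily small loss. The loss is removed by showing that rescalings converge to the blow-up at a power rate. This is the hard part of \cite{CFR}. We show that the rate follows directly from the maximum principle and the boundary Harnack inequality.

\subsection{The setting}
Let $n\ge 2$, $x=(x',x_n)\in\R^n$, and $H:=\{x_n=0\}$. We consider continuous viscosity solutions of
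\begin{equation}
\label{eq.thin}
\left\{\begin{array}{rcll}
F(D^2u)&=&0&\text{ in } B_1\setminus (H\cap\{u=0\})\\
F(D^2u)&\le&0&\text{ in } B_1\\
u&\ge&0&\text{ on } B_1\cap H.
\end{array}\right.
\end{equation}
Throughout the paper,
\begin{equation}
\label{eq.F}
\begin{gathered}
F\text{ is convex, positively 1-homogeneous,}\\
\text{and uniformly elliptic with constants } 0<\lambda\le\Lambda.
\end{gathered}
\end{equation}
The \emph{contact set} is $K(u):=H\cap\{u=0\}$, and the \emph{free boundary} $\Gamma(u)$ is its boundary relative to $H$. We write $B_r^\pm:=B_r\cap\{\pm x_n>0\}$, and $\mathbb{S}^{n-2}$ for the unit sphere of $H$.

\subsection{Known results}
When $F$ is the Laplacian, solutions are $C^{1,\eps}$ on each side of $H$ by a result of Caffarelli \cite{Caf79}. Athanasopoulos and Caffarelli \cite{AC04} found the sharp exponent $\frac12$, and the regular part of the free boundary was studied in \cite{ACS08}.

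For convex operators, the $C^{1,\eps}$ estimate is due to Milakis and Silvestre \cite{MS08} in the symmetric case, and to Fern\'andez-Real \cite{Fer16} in general. It implies that if $0\in\Gamma(u)$, then $u$ is differentiable at $0$ with $\nabla u(0)=c_n\be_n$ for some $c_n\in\R$. The point $0$ is called \emph{regular} if
\begin{equation}
\label{eq.regular}
\limsup_{r\downarrow0}\ r^{\eps-2}\,\|u-c_nx_n\|_{L^\infty(B_r)}=\infty\quad\text{for some }\eps>0.
\end{equation}
Ros-Oton and Serra \cite{RS17} proved that blow-ups at regular points are two-dimensional and that the free boundary is $C^1$ near them. The boundary Harnack inequalities of \cite{DS20,RT21} improve this to $C^{1,\alpha}$. Finally, Colombo, Fern\'andez-Real, and Ros-Oton \cite{CFR} identified the blow-ups and obtained the optimal regularity.

\subsection{Optimal regularity}
Let $e\in\mathbb{S}^{n-2}$. By a \emph{profile in the direction $e$} we mean a solution $U$ of \eqref{eq.thin} in all of $\R^n$ that depends only on $(x\cdot e,x_n)$, is homogeneous of some degree in $(1,2)$, and satisfies
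\[
K(U)=H\cap\{x\cdot e\le0\},\qquad \de_eU\ge0,\qquad \|U\|_{L^\infty(B_1)}=1.
\]

\begin{prop}
\label{prop.profiles}
For each $e\in\mathbb{S}^{n-2}$ there is exactly one profile $U_e$ in the direction $e$. Its degree $1+\alpha_F(e)$ is a continuous function of $e$.
\end{prop}

The function called $u_0^{(e)}$ in \cite{CFR} is a profile, so it is our $U_e$. We set
\[
\alpha_F:=\min_{e\in\mathbb{S}^{n-2}}\alpha_F(e)\in(0,1).
\]
The result that we reprove is \cite[Theorem 1.4]{CFR}:

\begin{thm}
\label{thm.main}
Let $F$ satisfy \eqref{eq.F}, and let $u$ solve \eqref{eq.thin}. Then $u$ is locally $C^{1,\alpha_F}$ on each side of $H$, up to $H$, and
\begin{equation}
\label{eq.main}
\|u\|_{C^{1,\alpha_F}(B_{1/2}^+)}+\|u\|_{C^{1,\alpha_F}(B_{1/2}^-)}\le C\|u\|_{L^\infty(B_1)}.
\end{equation}
If $0$ is a regular free boundary point, then $K(u)$ has an outward unit normal $e\in\mathbb{S}^{n-2}$ at $0$, and
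\begin{equation}
\label{eq.exp}
u(x)=c_nx_n+c_0U_e(x)+o\big(|x|^{1+\alpha_F(e)+\sigma}\big)
\end{equation}
for some $c_n\in\R$ and $c_0>0$. If also $\nabla u(0)=0$, then there is $c>0$ such that
\begin{equation}
\label{eq.growth}
c\,r^{1+\alpha_F(e)}\le\sup_{B_r}u\le C\|u\|_{L^\infty(B_1)}\,r^{1+\alpha_F(e)}\quad\text{for all } r\in(0,1/4).
\end{equation}
The constants $C$ and $\sigma>0$ depend only on $F$.
\end{thm}

\subsection{Sketch of the proof}
Let $0$ be a regular point with $\nabla u(0)=0$, and let
\[
u_r(x):=\frac{u(rx)}{\|u\|_{L^\infty(B_r)}}.
\]
By the boundary Harnack inequality, the derivatives of $u_r$ along the free boundary are $O(r^\beta)$. Let $v$ solve the \emph{two-dimensional} thin obstacle problem in a disc of the plane spanned by $e$ and $\be_n$, with the boundary values of $u_r$. A quadratic barrier gives $u_r-v=O(r^\beta)$. In the plane, the same boundary Harnack inequality compares $\de_ev$ with $\de_eU_e$. Together, these two facts give
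\[
|\de_eu_r-q_r\,\de_eU_e|\le C\big(r^{2\gamma}+|x|^{\alpha_F(e)+\beta}\big)
\]
for some $\gamma>0$ and some $q_r$ comparable to $1$. At $|x|=r^\gamma$, both errors are smaller than $|x|^{\alpha_F(e)}$ by a power of $r$. Summing over dyadic $r$ gives \eqref{eq.exp}, including the positivity of $c_0$.

In \cite{CFR}, the expansion is proved by subtracting from $u$ its $L^2$ projection and blowing up the remainder. Passing to the limit requires $L^p$ bounds for second derivatives on a plane, a H\"older estimate for equations with a right-hand side in a slit disc, and $H$-convergence. It also requires the $C^{1,\alpha}$ regularity of the free boundary and the almost optimal regularity of $u$. None of these is needed here. We make two further simplifications. The profiles come from an ODE, in place of the theory of solutions in cones of \cite{ASS12}. Closeness to a profile passes from each scale to the next by a short induction, in place of the nondegeneracy barriers of \cite{RS17}.

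Several ingredients are borrowed, and we include their proofs. The boundary Harnack argument is that of De Silva and Savin \cite{DS20}. Its use for tangential derivatives is as in \cite{ACS08,RT21,CFR}. The idea of applying it to the derivatives of two different planar solutions, through an equation in divergence form, is from \cite{CFR}, where it gives the uniqueness of blow-ups. The reduction of convex global solutions to two dimensions follows \cite{RS17}, and the stopping scale in Section~\ref{sec.opt} follows \cite{FRS23,CFR}. Working at two scales $r$ and $r^{1+\gamma}$ is a familiar device in perturbation arguments of Campanato type.

\subsection{Structure of the paper}
Section~\ref{sec.prelim} collects the tools. In Section~\ref{sec.blowups} we prove Proposition~\ref{prop.profiles} and classify blow-ups. Section~\ref{sec.exp} contains the new argument for the expansion, and Theorem~\ref{thm.main} is deduced in Section~\ref{sec.opt}. The boundary Harnack inequality is proved in the appendix, Section~\ref{sec.app}.

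\section{Preliminaries}
\label{sec.prelim}

\subsection{Notation}
A \emph{solution} is a solution of \eqref{eq.thin} in the indicated domain. We write $\|u\|_r:=\|u\|_{L^\infty(B_r)}$, and $\nabla'$ for the gradient in $x'$. A radius is \emph{dyadic} if it equals $2^{-k}$ for an integer $k\ge0$. The Pucci operators with constants $\lambda,\Lambda$ are denoted by $\cP^\pm$, so that
\[
\cP^-(X-Y)\le F(X)-F(Y)\le\cP^+(X-Y).
\]
A function $v(x\cdot e,x_n)$ is a solution exactly when $v$ solves \eqref{eq.thin} in two dimensions for the operator $F_{(e)}$ defined by $F_{(e)}(D^2v):=F\big(D^2[v(x\cdot e,x_n)]\big)$. This operator also satisfies \eqref{eq.F}. We call such a $v$ a \emph{planar solution}, and we denote discs in the plane by $D_r$.

\subsection{Preliminary results}
We use freely the comparison principle, stability, and Perron's method for viscosity solutions \cite{CC95,CIL92}. We also use the interior Harnack and weak Harnack inequalities, both in non-divergence form \cite[Theorems 4.3 and 4.8]{CC95} and in divergence form with possibly non-symmetric coefficients \cite[Theorems 8.18 and 8.20]{GT83}. The only other results that we quote are the following two, in which $C$ and $\eps_\circ\in(0,1)$ depend only on $n,\lambda,\Lambda$.

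\begin{enumerate}[(A)]
\item (\cite[Theorem 1.1 and Proposition 2.2]{Fer16}.) Every solution in $B_1$ satisfies
\[
\|u\|_{C^{1,\eps_\circ}(\overline{B_{1/2}^\pm})}\le C\|u\|_1\qquad\text{and}\qquad D^2_{x'}u\ge-C\|u\|_1\,{\rm Id}\quad\text{in }B_{1/2}.
\]
\item (Evans--Krylov; see \cite[Theorem 6.6]{CC95} and \cite{Kry83,SS14}.) If $F(D^2w)=0$ in $B_1$, then $w\in C^2$ and $|D^2w|\le C\sup|w|$ in $B_{1/2}$. The same bound holds in $B_{1/2}^+$ if $F(D^2w)=0$ in $B_1^+$ and $w$ vanishes continuously on $B_1\cap H$.
\end{enumerate}

Thus a solution $u$ is $C^2$ outside $K(u)$. Moreover, $\nabla'u$ is continuous, and so is the jump
\[
Ju(x):=\de_nu(x',0^-)-\de_nu(x',0^+),\qquad x\in H.
\]
These two quantities locate the contact set:
\begin{equation}
\label{eq.locate}
\nabla'u=0\ \text{ on }K(u),\qquad Ju=0\ \text{ on }H\setminus K(u).
\end{equation}
We say that $u$ is \emph{centered} if $u(0)=0$ and both one-sided gradients vanish at $0$. If $0\in\Gamma(u)$, then $u-\de_nu(0)x_n$ is a centered solution.

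Let $B$ be a ball or the whole space, and let $K\subset H\cap B$ be relatively closed. We denote by $\cS(B,K)$ the set of functions $h\in C(B)$ that vanish on $K$ and satisfy in $B\setminus K$ either
\begin{equation}
\label{eq.N}
\cP^-(D^2h)\le0\le\cP^+(D^2h)
\end{equation}
in the viscosity sense, or
\begin{equation}
\label{eq.D}
h\in C^1\quad\text{and}\quad{\rm div}(A\nabla h)=0\ \text{ weakly}.
\end{equation}
Here $A$ is a measurable matrix, which may depend on $h$, with $A\xi\cdot\xi\ge\frac\lambda\Lambda|\xi|^2$ and $|A_{ij}|\le\frac{2\Lambda}\lambda$.

\begin{lem}
\label{lem.class}
\begin{enumerate}[(i)]
\item If $u$ is a solution in $B$ and $\tau\in H$, then $\de_\tau u$ belongs to $\cS(B,K(u))$ and satisfies \eqref{eq.N} outside $K(u)$.
\item Let $v,\tilde v$ be planar solutions in $B\subset\R^2$ with the same operator and the same contact set $K$. Then $a\,\de_1v-b\,\de_1\tilde v\in\cS(B,K)$ for all $a,b\ge0$.
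\end{enumerate}
\end{lem}

\begin{proof}
The functions vanish on the contact set by \eqref{eq.locate}. For (i), the difference quotients of $u$ satisfy \eqref{eq.N} away from $K(u)$, and we pass to the limit.

For (ii), the $C^2$ function $w=av-b\tilde v$ satisfies \eqref{eq.N} outside $K$, because the operator is 1-homogeneous. Hence $\sum a_{ij}\de_{ij}w=0$ for a measurable symmetric matrix $(a_{ij})$ with eigenvalues in $[\lambda,\Lambda]$. As in \cite[Section 12.2]{GT83}, take
\[
A=\begin{pmatrix}a_{11}/a_{22}&2a_{12}/a_{22}\\0&1\end{pmatrix}.
\]
Then $A\nabla\de_1w=(-\de_{22}w,\de_{12}w)$, which is divergence free.
\end{proof}

The next two lemmas are proved in the appendix. Their constants depend only on $n,\lambda,\Lambda$ and a parameter $\kappa\in(0,\frac14]$.

\begin{lem}
\label{lem.pos}
There is $\delta\in(0,1)$ with the following property. Let $h\in\cS(B_1,K)$, and let $z\in H$ satisfy $|z|=\frac12$ and $B_\kappa(z)\cap K=\varnothing$. If $h(z)\ge0$ and $h\ge-\delta h(z)$ in $B_1$, then $h\ge0$ in $B_{1/2}$.
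\end{lem}

We say that $z\in H$ is a \emph{reference point} for a function $g\ge0$ in $B_r$ if
\[
|z|=r/2,\qquad B_{\kappa r}(z)\cap K=\varnothing,\qquad g(z)\ge\kappa\sup_{B_r}g>0.
\]

\begin{lem}[Boundary Harnack]
\label{lem.BH}
Let $f,g\ge0$ be such that $af-bg\in\cS(B_1,K)$ for all $a,b\ge0$. Suppose that $g$ has a reference point $z_r$ in $B_r$ for every dyadic $r$, and that $z_1$ is also a reference point for $f$ in $B_1$. Then there is $q>0$ such that
\[
|f-qg|\le Cq\,|x|^\beta g\quad\text{in }B_{1/2},\qquad C^{-1}q\le\frac{f(z_1)}{g(z_1)}\le Cq,
\]
for some constants $C$ and $\beta\in(0,1)$.

In particular, if $af-bg\in\cS(\R^n,K)$ for all $a,b\ge0$, and $f,g\ge0$ have a common reference point in every ball $B_r$, with $\kappa$ independent of $r>0$, then $f$ is a positive multiple of $g$.
\end{lem}

We finish with two consequences of the maximum principle. In both proofs, $N:=2n\Lambda/\lambda$. The first is of Phragm\'en--Lindel\"of type; cf.\ \cite[Section 2]{RS17}.

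\begin{lem}
\label{lem.PL}
Let $h\in C(\R^n)$ satisfy \eqref{eq.N} outside $H$. If $h\ge0$ on $H$ and $h=o(|x|)$ at infinity, then $h\ge0$ in $\R^n$.
\end{lem}

\begin{proof}
Given $\eps>0$, for $R$ large the function $-\eps R^{-1}\big(|x'|^2+Nx_n(2R-x_n)\big)$ lies below $h$ on the boundary of $\{|x'|<R,\ 0<x_n<R\}$. It is a strict subsolution for $\cP^-$, so it lies below $h$ inside. Let $R\to\infty$ and then $\eps\to0$. The lower half-space is treated in the same way.
\end{proof}

The second says that if a subsolution is almost independent of some variables, then it almost satisfies the maximum principle in the remaining ones.

\begin{lem}
\label{lem.cyl}
Split the coordinates into two groups, $x=(y,z)\in\R^k\times\R^{n-k}$, with $1\le k\le n$. Let $\Omega\subset\{|y|<2\}$ be open, $Q=\Omega\times\{|z|<1\}$, and $\eps>0$. Suppose that $w\in C(\overline Q)$ satisfies $\cP^+(D^2w)\ge0$ in $Q\cap\{w>0\}$, and
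\[
w(y,0)\le0\ \text{ for }y\in\de\Omega,\qquad w(y,z)\le w(y,0)+\eps\ \text{ in }\overline Q.
\]
Then $w\le C\eps$ in $Q$, with $C$ depending only on $n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
Let $\psi=2|z|^2+N(4-|y|^2)\ge0$, and suppose that the maximum of $w-\eps\psi$ over $\overline Q$ is larger than $\eps$. It is not attained in $Q$, since $\cP^+(D^2\psi)<0$. It is not attained where $y\in\de\Omega$, since $w\le\eps$ there. It is not attained where $|z|=1$, since the value at $(y,0)$ is larger. This is a contradiction, so $w\le\eps(1+\psi)$.
\end{proof}

\section{Blow-ups at regular points}
\label{sec.blowups}

In this section we construct the profiles and show that they are the only blow-ups.

\subsection{Existence of profiles}
We shoot in the degree of homogeneity. For Pucci operators, the corresponding ODE is solved explicitly in \cite{Leo17}. The quadratic solution used below also appears in \cite[Lemma 3.1]{CFR}.

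\begin{lem}
\label{lem.exist}
There is a profile in every direction $e\in\mathbb{S}^{n-2}$.
\end{lem}

\begin{proof}
{\it Step 1: The ODE.} For $\mu\in[1,2]$, consider $V=r^\mu\phi(\theta)$ in polar coordinates, with $\theta\in[-\pi,\pi]$. In the polar frame,
\[
D^2V=r^{\mu-2}\begin{pmatrix}\mu(\mu-1)\phi&(\mu-1)\phi'\\(\mu-1)\phi'&\phi''+\mu\phi\end{pmatrix}.
\]
By uniform ellipticity, $F_{(e)}(D^2V)=0$ is equivalent to an equation $\phi''=\Phi(e,\mu,\theta,\phi,\phi')$, where $\Phi$ is continuous, is uniformly Lipschitz in $(\phi,\phi')$, and vanishes when $\phi=\phi'=0$. Let $\phi$ be the solution with $\phi(-\pi)=0$ and $\phi'(-\pi)=-1$. By uniqueness, $(\phi,\phi')$ never vanishes, so we can write
\[
(\phi,\phi')=-\varrho\,(\sin\omega,\cos\omega),\qquad\varrho>0,\qquad\omega(-\pi)=0,
\]
with $\omega$ continuous in $(e,\mu,\theta)$. At each zero of $\phi$ we have $\omega'=1$. Hence $\omega=j\pi$ at the $j$-th zero of $\phi$ in $(-\pi,\pi]$.

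For $\mu=1$ we have $V=x_2$, so $\omega(\pi)=2\pi$. For $\mu=2$ we have $V=x_2(\xi x_2-x_1)$, where $\xi$ is the unique number for which this polynomial solves the equation, so $\omega(\pi)=4\pi$. Therefore there is $\mu\in(1,2)$ such that
\begin{equation}
\label{eq.shoot}
\omega(\pi)=3\pi.
\end{equation}

\step{Step 2: Every $\mu$ satisfying \eqref{eq.shoot} gives a profile.} We have $\phi(\pm\pi)=0$ and $\phi'(\pi)>0$. So $V$ and $\de_1V$ are continuous in $\R^2$, and $V(x_1,1)\sim-\phi'(\pi)|x_1|^{\mu-1}\to-\infty$ as $x_1\to-\infty$. In particular, $\de_1V$ is positive somewhere.

The function $\de_1V$ is sublinear, satisfies \eqref{eq.N} for $x_2\neq0$, and equals $\mu\phi(0)(x_1)_+^{\mu-1}$ for $x_2=0$. If $\phi(0)\le0$, Lemma~\ref{lem.PL} would give $\de_1V\le0$ everywhere. Hence $\phi(0)>0$, and $\de_1V\ge0$ by the same lemma.

Finally, no $C^2$ function touches $V$ from below on $\{x_1\le0,\ x_2=0\}$. For $x_1<0$ this is because $JV=(1+\phi'(\pi))|x_1|^{\mu-1}>0$. At the origin it is because $1<\mu<2$ and $\phi$ takes negative values. So $V$ is a supersolution in $\R^2$, and $V(x\cdot e,x_n)/\max|\phi|$ is a profile.
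\end{proof}

\subsection{Uniqueness of profiles}
The next lemma is a special case of \cite[Proposition 3.2]{CFR}, and rests on the same idea.

\begin{lem}
\label{lem.rigid}
Let $V(x\cdot e,x_n)$ be a profile. Let $v$ be a planar solution for $F_{(e)}$ in $\R^2$ with $K(v)=K(V)$ and $\de_1v\ge0$. If $v$ is homogeneous, or convex in $x_1$, then $v=qV+\ell x_2$ for some $q>0$ and $\ell\in\R$.
\end{lem}

\begin{proof}
By the Harnack inequality, $\de_1v$ and $\de_1V$ are positive outside $K(V)$. The point $(r/2,0)$ is a reference point for both in $D_r$, with $\kappa$ independent of $r$. This is clear for homogeneous functions. In the convex case, convexity and the Harnack inequality give
\[
\de_1v(x)\le\de_1v(x_1+2r,x_2)\le C\,\de_1v(r/2,0)\quad\text{for }x\in D_r.
\]
By Lemmas~\ref{lem.class}(ii) and \ref{lem.BH}, $\de_1v=q\,\de_1V$. Thus $v-qV$ depends only on $x_2$. It satisfies \eqref{eq.N} in $\{x_1>0\}$ and vanishes at $0$, so it is linear.
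\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.profiles}]
Existence and uniqueness follow from Lemmas~\ref{lem.exist} and \ref{lem.rigid}. The set of pairs $(e,\mu)\in\mathbb{S}^{n-2}\times[1,2]$ satisfying \eqref{eq.shoot} is compact. By uniqueness it is the graph of $e\mapsto1+\alpha_F(e)$, so this function is continuous.
\end{proof}

By the construction, $\de_eU_e(e)$ and $JU_e(-e)$ are also continuous in $e$, and they are positive. By homogeneity, there is $m>0$, depending only on $F$, such that for every $e$,
\begin{equation}
\label{eq.m}
\de_eU_e(x)\ge m\,x\cdot e\quad\text{and}\quad JU_e(-x)\ge m\,x\cdot e\qquad\text{for }x\in H\cap B_4.
\end{equation}

\subsection{Classification of blow-ups}
We now combine Lemma~\ref{lem.rigid} with the strategy of \cite[Section 4]{RS17}.

\begin{prop}
\label{prop.global}
Let $u\not\equiv0$ be a centered solution in $\R^n$ that is convex in $x'$. Suppose that $\|u\|_R\le CR^\mu$ for some $\mu<2$ and all $R\ge1$. Then $u$ is a positive multiple of a profile.
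\end{prop}

\begin{proof}
The set $K=K(u)$ is convex and contains $0$. It is not all of $H$. Otherwise Lemma~\ref{lem.PL} would give $\nabla'u\equiv0$, so $u$ would be linear on each side of $H$, and hence zero. Consider the convex cone
\[
\cC:=\{\tau\in H:\ -s\tau\in K\text{ for all }s\ge0\}.
\]
If $\tau\in\cC$, then $\de_\tau u\ge0$ on $H$ by convexity, and therefore in $\R^n$ by Lemma~\ref{lem.PL}.

\step{Step 1: $\cC$ has interior points in $H$.} Fix $\mu'\in(\mu,2)$, and let $R_j$ maximize $R^{-\mu'}\|u\|_R$ over $R\ge j$. Then $\|u_{R_j}\|_R\le R^{\mu'}$ for $R\ge1$. By (A), a subsequence of $u_{R_j}$ converges, in $C^1_{\rm loc}$ of each closed half-space, to a centered solution $w$ with $\|w\|_1=1$.

Suppose that $Jw\equiv0$. Then $F(D^2w)=0$ also across $H$. Indeed, if a paraboloid $P$ touches $w$ strictly from above, then for small $\eps>0$ the function $w-P+\eps|x_n|$ has a local maximum nearby. This maximum cannot lie on $H$, so $F(D^2P)\ge0$. Now (B) and the growth bound show that $w$ is affine, and hence zero, a contradiction.

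Thus there is a ball $B'$ of $H$ on which $Ju_{R_j}\neq0$ for infinitely many $j$. By \eqref{eq.locate}, $R_jB'\subset K$ for these $j$, and so $-B'\subset\cC$ by convexity.

\step{Step 2: Conclusion.} Move the origin to a point $y\in\Gamma(u)$. Then $K$ contains no interior point $\tau$ of $\cC$, since otherwise it would contain $\tau-\cC$, which is a neighborhood of $0$ in $H$.

Fix a unit vector $e$ and a vector $\tau$, both interior to $\cC$. Since $|\nabla'u|\le C\de_\tau u$ and $K\neq H$, the function $\de_\tau u$ is not identically zero, so it is positive outside $K$. Choose $L$ such that $H\cap B_2(L\tau)\subset\cC$. Convexity and a Harnack chain of length independent of $r$ give
\[
\de_\tau u(x)\le\de_\tau u(x+Lr\tau)\le C\,\de_\tau u(re/2)\quad\text{for all }x\in B_r,\ r>0.
\]
By Lemma~\ref{lem.BH}, $\de_\tau u$ is a multiple of $\de_eu$. As these $\tau$ span $H$, we get $\nabla'u=\xi\,\de_eu$ for a constant vector $\xi\neq0$. So $u=v(x\cdot\nu,x_n)$ with $\nu=\xi/|\xi|$, and $v$ satisfies the hypotheses of Lemma~\ref{lem.rigid}.

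In the original coordinates, $u=qU_\nu(\,\cdot-y)+\ell x_n$. Since $u(0)=Ju(0)=0$, we have $y\cdot\nu=0$, and then $\nabla u(0)=0$ gives $\ell=0$.
\end{proof}

\section{The expansion at regular points}
\label{sec.exp}

We say that a solution $u$ in $B_4$ is \emph{$\eta$-flat} if, for some $e\in\mathbb{S}^{n-2}$,
\[
|u-U_e|+|\nabla(u-U_e)|\le\eta\quad\text{in }B_4^+\cup B_4^-.
\]
This section is devoted to the following result.

\begin{prop}
\label{prop.exp}
There are positive constants $\eta,\sigma,C$, depending only on $F$, such that the following holds. Let $u$ be a centered solution in $B_4$ with $\|u\|_1=1$. Suppose that
\begin{equation}
\label{eq.hyp}
u_r\text{ is $\eta$-flat}\quad\text{and}\quad\|u\|_{r/2}\ge\tfrac14\|u\|_r\qquad\text{for every dyadic }r.
\end{equation}
Then $K(u)$ has an outward unit normal $\nu$ at $0$, and for some $c_0\in[C^{-1},C]$,
\[
|u-c_0U_\nu|\le C|x|^{1+\alpha_F(\nu)+\sigma}\quad\text{in }B_1.
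\]
\end{prop}

\begin{proof}
All constants depend only on $F$. We take $\eta$ and a dyadic radius $r_0$ small enough for the finitely many requirements below. We take $\beta$ small enough for both applications of Lemma~\ref{lem.BH}, and $\eps_\circ$ valid in dimensions $2$ and $n$.

Let $e(r)$ be the direction in which $u_r$ is flat. We have $|u_r|+|\nabla u_r|\le C$ in $B_4^\pm$, and by \eqref{eq.m},
\begin{equation}
\label{eq.flat}
\min\big\{|\nabla'u_r(x)|,\ Ju_r(-x)\big\}\ge m\,x\cdot e(r)-2\eta\quad\text{for }x\in H\cap B_4.
\end{equation}
In particular, $K(u_r)$ does not meet $B_4\cap\{x\cdot e(r)\ge\frac14\}$.

\step{Step 1: The normal direction.} Let $e=e(1)$ and $g=\de_eu$. Let $\tau\in H$ be orthogonal to $e$, with $|\tau|\le1$. Then $\de_{e+\tau}u\ge-2\eta$ in $B_2$, while $\de_{e+\tau}u(e)\ge m-2\eta$. Lemma~\ref{lem.pos}, applied in $B_2$, gives $\de_{e+\tau}u\ge0$ in $B_1$. Hence $|\de_\tau u|\le g$ and $|\nabla'u|\le2g$ in $B_1$.

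By \eqref{eq.flat}, it follows that $re(r)/2$ is a reference point for $g$ in $B_r$, for every dyadic $r$. Apply Lemma~\ref{lem.BH} to $g$ and $f=\de_{e+\tau/2}u$, which lies between $g/2$ and $3g/2$. Letting $\tau$ run over an orthonormal basis of $H\cap e^\perp$, we find $\xi\in H$ with $\xi\cdot e=1$ and $|\nabla'u-g\xi|\le C|x|^\beta g$. With $\nu:=\xi/|\xi|$, this gives
\begin{equation}
\label{eq.dir}
\big|\nabla'u-|\nabla'u|\,\nu\big|\le C|x|^\beta|\nabla'u|\quad\text{in }B_{1/2}.
\end{equation}

Choose coordinates in $H$ so that $\nu=\be_1$, and write $U=U_\nu$ and $\alpha=\alpha_F(\nu)$. From now on, $r\le r_0$ is dyadic. By \eqref{eq.dir},
\begin{equation}
\label{eq.almost2D}
\de_1u_r\ge\tfrac12|\nabla'u_r|\quad\text{and}\quad|\de_iu_r|\le Cr^\beta\quad\text{in }B_4,\qquad1<i<n.
\end{equation}
We claim that also
\begin{equation}
\label{eq.nondeg}
\de_1u_r(s\be_1)\ge cs\quad\text{and}\quad Ju_r(-s\be_1)\ge cs\qquad\text{for }0<s\le1.
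\end{equation}
At the point $e(r)$, the direction of $\nabla'u_r$ is close to $e(r)$ by flatness, and close to $\nu$ by \eqref{eq.dir}. So $\nu\cdot e(r)\ge\frac12$, and \eqref{eq.nondeg} for $s\in[\frac12,1]$ follows from \eqref{eq.flat} and \eqref{eq.almost2D}. For $s\in[\rho/2,\rho]$ with $\rho$ dyadic, we apply this case to $u_{\rho r}$ and use
\[
\nabla u_r(\rho x)=\frac{\|u\|_{\rho r}}{\rho\|u\|_r}\,\nabla u_{\rho r}(x).
\]
The factor is at least $\rho$ by \eqref{eq.hyp}, which proves the claim.

\step{Step 2: Comparison with a planar solution.} Let $v$ be the planar solution for $F_{(\nu)}$ in the disc $D_2$ of the $(x_1,x_n)$-plane that equals $u_r$ on $\de D_2$.\footnote{We have $u_r\ge-L|x_n|$, where $L$ is the Lipschitz constant of $u_r$. Solve the usual obstacle problem in $D_2$ with obstacle $-2L|x_n|$, by Perron's method. The solution is at least $-L|x_n|$, by the minimum principle in each half-disc. So it touches the obstacle only where $x_n=0$.} Extend $v$ as a constant in the other variables.

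At points where $u_r>v$, the function $u_r$ is not in contact with the obstacle, and $v$ is a supersolution. So $\cP^+(D^2(u_r-v))\ge0$ there. The same holds with $u_r$ and $v$ exchanged. By \eqref{eq.almost2D}, Lemma~\ref{lem.cyl} applies to $\pm(u_r-v)$ with $y=(x_1,x_n)$ and $\Omega=D_2$, and gives $|u_r-v|\le Cr^\beta$ in $B_1$. Interpolating with (A), we get
\begin{equation}
\label{eq.close}
|\nabla(u_r-v)|\le Cr^{\beta'}\quad\text{in }B_1^\pm,\qquad\beta':=\frac{\beta\eps_\circ}{1+\eps_\circ}.
\end{equation}

We now locate the contact set of $v$. By \eqref{eq.nondeg}, \eqref{eq.close}, and \eqref{eq.locate},
\[
(s,0)\notin K(v)\quad\text{and}\quad(-s,0)\in K(v)\qquad\text{for }Cr^{\beta'}<s<1.
\]
Moreover, $\de_1v\ge-Cr^{\beta'}$ in $D_1$ and $\de_1v(\frac12,0)\ge c$. By Lemma~\ref{lem.pos}, $\de_1v\ge0$ in $D_{1/2}$. Hence, in $D_{1/2}$, the set $K(v)$ is a segment $\{x_1\le t,\ x_n=0\}$ with $|t|\le Cr^{\beta'}$.

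Thus $\tilde v:=v(x_1+t,x_n)$ and $U$ are planar solutions with the same contact set in $D_{1/4}$. The points $(\rho/2,0)$ are reference points for $\de_1U$ in $D_\rho$, by homogeneity and \eqref{eq.m}. Also, $0\le\de_1\tilde v\le C$ in $D_{1/4}$ and $\de_1\tilde v(\frac18,0)\ge c$. Lemmas~\ref{lem.class}(ii) and \ref{lem.BH} give $q_r\in[C^{-1},C]$ such that
\[
|\de_1\tilde v-q_r\,\de_1U|\le C|x|^{\alpha+\beta}\quad\text{in }D_{1/8}.
\]
By (A), $|\de_1\tilde v-\de_1v|\le C|t|^{\eps_\circ}$. Together with \eqref{eq.almost2D} and \eqref{eq.close}, this yields
\begin{equation}
\label{eq.key}
|\nabla'u_r-q_r\nabla'U|\le C\big(r^{2\gamma}+|x|^{\alpha+\beta}\big)\quad\text{in }B_{1/8},\qquad\gamma:=\frac{\beta'\eps_\circ}2.
\end{equation}

\step{Step 3: The smaller scale.} Since $\alpha+\beta<2$, the right-hand side of \eqref{eq.key} is at most $Cr^{\gamma(\alpha+\beta)}$ when $|x|\le r^\gamma$. Set
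\[
s_r:=r^{1+\gamma},\qquad\sigma:=\frac{\beta\gamma}{1+\gamma},\qquad a_r:=q_r\,r^{-1-\alpha}\|u\|_r>0.
\]
Scaling back, we obtain
\begin{equation}
\label{eq.back}
|\nabla'u-a_r\nabla'U|\le Ca_r\,s_r^{\alpha+\sigma}\quad\text{in }\overline{B_{s_r}}.
\end{equation}
Use this for $r$ and for $r/2$ at the point $s_{r/2}\be_1$, where $|\nabla'U|\ge cs_r^\alpha$. We get $|a_r-a_{r/2}|\le C(a_r+a_{r/2})s_r^\sigma$. As $r_0$ is small, it follows that
\[
|\log a_r-\log a_{r/2}|\le Cs_r^\sigma.
\]
This is summable over dyadic $r$. So $a_r$ converges to some $c_0>0$, and $|\log(a_r/c_0)|\le Cs_r^\sigma$. By \eqref{eq.hyp} we have $r_0^2\le\|u\|_{r_0}\le1$, so $a_{r_0}$ and $c_0$ lie in $[C^{-1},C]$.

Let $w:=u-c_0U$ and $p:=1+\alpha+\sigma$. Applying \eqref{eq.back} with $s_{r/2}<|x|\le s_r$, and using the gradient bound when $|x|>s_{r_0}$, we conclude that
\begin{equation}
\label{eq.tang}
|\nabla'w|\le C|x|^{p-1}\quad\text{in }B_4.
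\end{equation}

\step{Step 4: Conclusion.} By \eqref{eq.tang}, it is enough to bound $w$ on the $x_n$-axis. Let $0<s\le1$. The function $w(sx)-x_nw(s\be_n)$ satisfies \eqref{eq.N} in $\{0<x_n<1,\ |x'|<1\}$, and it vanishes at $0$ and at $\be_n$. Apply Lemma~\ref{lem.cyl} to this function and to its negative, with $y=x_n$, $\Omega=(0,1)$, and $\eps=Cs^p$. At the point $\be_n/2$ we find
\[
\left|\frac{w(s\be_n/2)}{s/2}-\frac{w(s\be_n)}{s}\right|\le Cs^{p-1}.
\]
Since $u$ is centered, $w(s\be_n)/s\to0$ as $s\downarrow0$. Summing over $s,s/2,s/4,\dots$ gives $|w(s\be_n)|\le Cs^p$. The same argument applies to $w(-s\be_n)$, and so $|w|\le C|x|^p$ in $B_1$.

Finally, fix $\eps>0$ and let $x\in H\setminus\{0\}$ be small. If $x\cdot\nu\ge\eps|x|$, then $u(x)>0$ by the expansion. If $x\cdot\nu\le-\eps|x|$, then \eqref{eq.dir} shows that $u$ is nonincreasing along the segment from $0$ to $x$, so $u(x)=0$. Thus $\nu$ is the outward normal to $K(u)$ at $0$.
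\end{proof}

\section{Optimal regularity}
\label{sec.opt}

It remains to find a scale at which Proposition~\ref{prop.exp} applies. Let
\begin{equation}
\label{eq.mu}
1+\max_{e\in\mathbb{S}^{n-2}}\alpha_F(e)<\mu<2,\qquad\Theta(r):=r^{-\mu}\|u\|_r.
\end{equation}

\begin{lem}
\label{lem.stop}
There is $M>1$, depending only on $F$ and $\mu$, with the following property. Let $u$ be a centered solution in $B_1$ with $\|u\|_1\le1$. Suppose that $\Theta(r)\ge M$ for some dyadic $r$, and let $r_*$ be the largest such radius. Then $u_{r_*}$ satisfies the hypotheses of Proposition~\ref{prop.exp}.
\end{lem}

\begin{proof}
Decrease the constant $\eta$ of Proposition~\ref{prop.exp} so that $2^{-1-\alpha_F(e)}-\eta\ge2^{-\mu}$ for all $e$. Call a dyadic radius $r$ \emph{good} if $\Theta(r)\ge M$ and $\Theta(r)\ge\Theta(\rho)$ for every dyadic $\rho\ge r$.

We claim that, if $M$ is large, then $u_r$ is $\eta$-flat whenever $r$ is good. A good radius satisfies $r\le M^{-1/\mu}$ and $\|u_r\|_R\le R^\mu$ for $R=1,2,4,\dots,1/r$. Moreover, by (A),
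\[
D^2_{x'}u_r\ge-\frac{Cr^2}{\|u\|_r}\,{\rm Id}\ge-\frac CM\,{\rm Id}\quad\text{in }B_{1/(2r)}.
\]
Take any sequence of such rescalings with $M\to\infty$. By (A), a subsequence converges in $C^1_{\rm loc}$ of each closed half-space. The limit has norm $1$ in $B_1$ and satisfies the hypotheses of Proposition~\ref{prop.global}, so it is a profile. This proves the claim.

Now, if $r$ is good, flatness gives
\[
\frac{\|u\|_{r/2}}{\|u\|_r}\ge\|U_e\|_{1/2}-\eta\ge2^{-\mu}\ge\frac14.
\]
Hence $\Theta(r/2)\ge\Theta(r)$, and $r/2$ is good as well. Since $r_*$ is good, so is every smaller dyadic radius, and $u_{r_*}$ satisfies \eqref{eq.hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We may assume that $\|u\|_1\le1$.

\step{Step 1: The expansion.} Let $0$ be a regular point. After subtracting $c_nx_n$ and dividing by a constant, $u$ is centered. Choose $\mu\ge2-\eps$ in \eqref{eq.mu}, with $\eps$ as in \eqref{eq.regular}. Then $\Theta$ is unbounded on dyadic radii. Lemma~\ref{lem.stop} and Proposition~\ref{prop.exp} give \eqref{eq.exp}, with $\sigma/2$ in place of $\sigma$. This exponent does not depend on $\mu$. The lower bound in \eqref{eq.growth} follows, because $c_0U_e(e)>0$ and $\sup_{B_r}u$ is nondecreasing in $r$.

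\step{Step 2: Uniform growth.} Now fix $\mu$ depending only on $F$, and let $u$ be any centered solution with $\|u\|_1\le1$. If $\Theta<M$ at all dyadic radii, then $\|u\|_r\le4Mr^\mu$ for all $r\le1$. Otherwise this bound holds for $r\ge r_*$. For $r\le r_*$, Proposition~\ref{prop.exp} then gives
\[
\|u\|_r\le C(r/r_*)^{1+\alpha_F(\nu)}\|u\|_{r_*}\le CMr^{1+\alpha_F(\nu)},
\]
where $\nu$ is the normal to $K(u)$ at $0$. This proves the upper bound in \eqref{eq.growth}. In both cases,
\begin{equation}
\label{eq.optgrowth}
\|u\|_r\le Cr^{1+\alpha_F}\quad\text{for all }r\le1.
\end{equation}

\step{Step 3: The estimate.} Let $u$ be any solution with $\|u\|_1\le1$. Let $x\in B_{1/2}^+$, $\bar x=(x',0)$, and $d=\min\{{\rm dist}(\bar x,\Gamma(u)),\frac14\}$. There is $\ell\in\R$ such that
\[
|u(y)-\ell y_n|\le C\rho^{1+\alpha_F}\quad\text{for }y\in B_\rho(\bar x)\cap B_1\text{ and }\rho\ge d.
\]
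If $d<\frac14$, this follows from (A) and from \eqref{eq.optgrowth} at a free boundary point closest to $\bar x$. If $d=\frac14$, it holds with $\ell=0$.

If $x_n\ge d/2$, apply (B) to $u(y)-\ell y_n$ in $B_{x_n}(x)$. If $x_n<d/2$, note that $H\cap B_d(\bar x)$ is either contained in $K(u)$ or disjoint from it, and apply (B) in $B_d^+(\bar x)$ or in $B_d(\bar x)$ accordingly. In every case,
\[
|D^2u(x)|\le Cx_n^{\alpha_F-1}\quad\text{in }B_{1/2}^+.
\]
Given $x,y\in B_{1/2}^+$, let $h=|x-y|$. Integrate this bound along the polygonal path with vertices $x$, $(1-h)x+\frac h4\be_n$, $(1-h)y+\frac h4\be_n$, and $y$. We get $|\nabla u(x)-\nabla u(y)|\le Ch^{\alpha_F}$. The same holds in $B_{1/2}^-$, and together with (A) this proves \eqref{eq.main}. The local regularity in $B_1$ follows by translating and rescaling.
\end{proof}

\section{Appendix: the boundary Harnack inequality}
\label{sec.app}

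We prove Lemmas~\ref{lem.pos} and \ref{lem.BH} by the method of \cite{DS20}. As noted in \cite{CFR}, it handles one function at a time, so the functions $af-bg$ need not solve the same equation.

\begin{proof}[Proof of Lemma~\ref{lem.pos}]
We may assume that $h(z)=1$. Let $\rho\in(0,\frac18)$ be a small constant, and fix $y\in H\cap B_{1/2}$. For $r\le\frac14$ and $k>0$, consider the property
\begin{equation}
\label{eq.iter}
h\ge k\ \text{ in }B_r(y)\cap\{|x_n|\ge\rho r\},\qquad h\ge-\rho k\ \text{ in }B_r(y).
\end{equation}
We claim that \eqref{eq.iter} for $(r,k)$ implies \eqref{eq.iter} for $(r/2,ak)$, for suitable $a>0$ and $\rho$ depending only on $n,\lambda,\Lambda$.

First, apply the Harnack inequality to $h+\rho k$ along vertical segments of length at most $\rho r/2$. This gives $h+\rho k\ge2ak$ in $B_{r/2}(y)\cap\{|x_n|\ge\rho r/2\}$, with $a$ independent of $\rho$. So $h\ge ak$ in this set if $\rho\le a$.

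Second, for $\eps>0$ the negative part $(h+\eps)^-$ vanishes near $K$, so it is a subsolution in all of $B_r(y)$. It also vanishes outside the strip $\{|x_n|<\rho r\}$, and hence on a fixed fraction of every ball of radius $2\rho r$ in $B_r(y)$. Applying the weak Harnack inequality and letting $\eps\to0$, we get
\[
h^-(x)\le\vartheta\sup_{B_{4\rho r}(x)}h^-\qquad\text{whenever }B_{4\rho r}(x)\subset B_r(y),
\]
with $\vartheta<1$ independent of $\rho$. Iterating, $h^-\le\vartheta^{\lfloor1/(8\rho)\rfloor}\rho k\le\rho ak$ in $B_{r/2}(y)$, if $\rho$ is small. The claim follows.

Finally, apply the Harnack inequality to $h+\delta$ along chains of balls starting at $z$. This gives $h+\delta\ge2k_0$ in $B_{3/4}\cap\{|x_n|\ge\rho/4\}$, with $k_0\in(0,1)$ independent of $\delta$. With $\delta:=\rho k_0$, property \eqref{eq.iter} holds for $(\frac14,k_0)$. By the claim, $h(y+s\be_n)>0$ for $0<|s|<\frac14$. Since $y$ is arbitrary, and $h\ge k_0$ in $B_{1/2}\cap\{|x_n|\ge\frac14\}$, we conclude that $h\ge0$ in $B_{1/2}$.
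\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.BH}]
Normalize $f(z_1)=g(z_1)=1$, and let $\theta:=\kappa\delta/2$. The functions $f-\theta g$ and $g-\theta f$ are at least $\frac12$ at $z_1$, and at least $-\delta/2$ in $B_1$. By Lemma~\ref{lem.pos}, $\theta g\le f\le\theta^{-1}g$ in $B_{1/2}$.

Suppose that $ag\le f\le bg$ in $B_r$, with $r$ dyadic and $0<a\le b$. Set
\[
t:=\frac{f(z_r)}{g(z_r)}\in[a,b],\qquad a':=a+\theta(t-a),\qquad b':=b-\theta(b-t).
\]
The function $h=f-a'g$ satisfies $h(z_r)\ge\frac12(t-a)g(z_r)$, and
\[
h\ge-\theta(t-a)\sup_{B_r}g\ge-\delta h(z_r)\quad\text{in }B_r.
\]
By Lemma~\ref{lem.pos}, $f\ge a'g$ in $B_{r/2}$. In the same way, $f\le b'g$ in $B_{r/2}$. Since $b'-a'=(1-\theta)(b-a)$, iterating gives nested intervals that shrink geometrically to some $q\in[\theta,\theta^{-1}]$. This proves the first assertion, with $2^{-\beta}=1-\theta$.

For the second, apply the first in $B_R$ to get $|f-qg|\le Cq(|x|/R)^\beta g$ in $B_{R/2}$. The number $q$ is the limit of $f/g$ as $x\to0$ within $\{g>0\}$, so it does not depend on $R$. Let $R\to\infty$.
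\end{proof}

\end{document}
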